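\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\g}{\mathfrak g}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\str}{\operatorname{str}}
\newcommand{\End}{\operatorname{End}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill\rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\LARGE Classification of $L$-operators\\[2mm] for $osp$ superalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine all solutions of the $RLL$ relation with the fundamental $osp(N|2m)$ $R$-matrix which act in an irreducible representation of $osp(N|2m)$. The representation may be infinite-dimensional and need not have a highest weight. Up to a scalar factor, every such $L$-operator is a polynomial of degree at most two in the spectral parameter. We give its explicit form and necessary and sufficient conditions for its existence. For $N-2m\neq6$ these force a characteristic identity of degree at most four on the matrix of generators. As applications we list all finite-dimensional irreducible representations of $so(N)$ and $sp(2m)$, and all conformal representations of generic dimension, which extend to the Yangian. We also obtain the $R$-operator for any two linear evaluations as a product of Euler Gamma-functions.
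\end{abstract}

\section{Introduction}

A rational spin chain with symmetry $\g$ is built from an $L$-operator. This is a solution of the $RLL$ relation with the fundamental $R$-matrix, whose entries act in a representation $M$ of $\g$. For $s\ell(n)$ the operator $u+F$, where $F$ is the matrix of generators, is a solution for every $M$. For the orthogonal, symplectic and ortho-symplectic algebras this fails. Drinfeld \cite{Dr} observed that an irreducible representation need not extend to the Yangian at all, and exhibited some that do. One is led to the \emph{evaluation problem}: which irreducible representations carry an $L$-operator, and what are these operators?

The spinor and the symmetric tensor representations carry $L$-operators of degree one and two in $u$ \cite{SW,Re}. The scalar representations of the conformal algebra were treated in \cite{CDI}, and oscillator solutions were studied in \cite{FKT,FT}. A systematic approach was developed by Isaev, Karakhanyan and Kirschner \cite{IKK15,KK18,KK21}, and with Fuksa for superalgebras \cite{FIKK}. There one fixes the degree of $L(u)$ and derives constraints on its coefficients. The linear evaluation exists exactly when $F$ obeys a quadratic identity. The constraints of the quadratic evaluation were resolved in terms of the generators by an ansatz quadratic in $F$. For the linear evaluation on super-oscillators, the $R$-operator was expressed in \cite{IKK} as a ratio of Gamma-functions, of the type found by Faddeev, Takhtajan and Tarasov \cite{FTT} for $s\ell(2)$.

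This approach leaves open whether further representations become admissible in degree three, four, and so on, or with an infinite series in $u^{-1}$. The classification of finite-dimensional irreducible modules of the Yangian, recently completed for $osp$ in \cite{HL}, concerns a different question. It describes highest weights, while the evaluation problem asks which modules remain irreducible over $\g$.

In the present paper we solve the evaluation problem for $osp(N|2m)$ and an arbitrary irreducible $M$. Put $\kappa=N/2-m-1$ and $x=\kappa-F$. We prove that \emph{every} $L$-operator in $M$ has, up to a scalar factor and a shift of $u$, the form
\[
L(u)=u^2-ux+\tfrac12(x^2+J)+\tfrac14\alpha ,\qquad xJ=\gamma ,
\]
with numbers $\alpha,\gamma$, and we find the exact conditions under which this is a solution. This is the main result, stated in full in Section \ref{sec:main}. In particular, the sequence of evaluations stops at the second one. The earlier ansatz is the case $J=0$. The further solutions with $\gamma\ne0$ involve the \emph{inverse} of the shifted matrix of generators.

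The paper is organized as follows. In Section 2 we study the algebra $\B$ of $\g$-covariant matrices. Irreducibility of $M$ allows us to turn certain quadratic relations between matrix entries into identities in $\B\otimes\B$. In Section 3 we extract one such identity from the $RLL$ relation, and in Section 4 we show that it excludes all higher evaluations. Section 5 contains the main theorem and the characteristic identity. In Section 6 we work out the finite-dimensional representations of $so(N)$ and $sp(2m)$, and a family of induced representations of $osp(N|2m)$. For a general superalgebra our answer is a set of identities, which we do not convert into a list of highest weights. In Section 7 we extend the Gamma-function formula of \cite{IKK} to all linear evaluations.

\section{The ortho-symplectic superalgebra and covariant matrices}

Let $V$ be a complex superspace of dimension $(N|2m)$ with an even nondegenerate supersymmetric bilinear form, and let $\g=osp(N|2m)$. We leave out the abelian algebras $so(N)$, $N\le2$. Then $U(\g)$ maps onto $\End V$. Tensor products are graded, and all operators on them are even. Put
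\[
\omega=N-2m,\qquad \kappa=\omega/2-1 .
\]
This is the convention $\epsilon=+1$ of \cite{IKK}. The other one follows by reversing the parity of $V$.

The super-permutation $P$ and the metric operator $K$ on $V\otimes V$ obey
\[
P^2=1,\qquad PK=KP=K,\qquad K^2=\omega K .
\]
We write $\Omega=P-K$. The quadratic Casimir element $C$ is normalized so that its split form on $V\otimes V$ is $\Omega$. Its value on $V$ is then $\omega-1$. For a $\g$-module $M$, the matrix of generators $F$ is minus the split Casimir operator on $V\otimes M$. We mostly use the shifted matrix
\begin{equation}\label{x}
x=\kappa-F=\tfrac12\,(C_{V\otimes M}-C_M-1).
\end{equation}

From now on $M$ is a nontrivial irreducible $\g$-module, unless stated otherwise. Its dimension is at most countable, so its even endomorphisms are scalars. Let $\B$ be the algebra of even $\g$-endomorphisms of $V\otimes M$. We call its elements \emph{covariant matrices}. By (\ref{x}), the matrix $x$ is central in $\B$.

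On $V\otimes V\otimes M$, a matrix $b$ acts in the second copy of $V$ and in $M$. The same matrix acting in the first copy is $\bar b=PbP$. The matrix of generators of the module $V\otimes M$ is $\bar F-\Omega$. Therefore
\begin{equation}\label{cov}
b\in\B\quad\Longleftrightarrow\quad [\,y,b\,]=0,\qquad\text{where } y=\bar x+\Omega .
\end{equation}
The transposed matrix $b^t\in\B$ and the number $\str b$ are defined by
\[
PbK=b^tK,\qquad KbP=Kb^t,\qquad KbK=(\str b)K .
\]
Transposition is a linear involution which preserves $\str$. We call $b$ symmetric or skew if $b^t=b$ or $b^t=-b$. The matrix $F$ is skew and nonzero, so $1$ and $x$ are linearly independent. From the definitions and $x^t=2\kappa-x$ we get
\begin{equation}\label{NW}
yP=Px+1-K,\qquad yK=-(x+1)K .
\end{equation}
Up to a shift of $x$ and $y$, these are relations of Nazarov's affine extension of the Brauer algebra \cite{Naz}.

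When $x$ satisfies a polynomial equation, we denote its minimal polynomial by $\chi$. We let $\hat\chi$ be the one of the polynomials $\chi(x)$, $x\chi(x)$ which has even degree.

\begin{proposition}\label{p:tr}
For $b\in\B$ we have
\begin{equation}\label{tr}
(xb)^t=-(x+1)\,b^t-b+\str b .
\end{equation}
In particular $(x^2)^t=x^2-2\kappa x+2\kappa^2$, and for $k\geq1$
\begin{equation}\label{trk}
(x^k)^t=(-1)^k\big(x^k+e_k\,x^{k-1}+\text{lower powers}\big),\qquad e_k=2\lceil k/2\rceil-\omega .
\end{equation}
The sum of the roots of $\hat\chi$ equals $\frac12(\omega-\deg\hat\chi)$.
\end{proposition}

\begin{pf}
By (\ref{NW}) and (\ref{cov}),
\[
PxbK=(yP-1+K)bK=b^tyK-bK+(\str b)K ,
\]
which gives (\ref{tr}). For $b=x$ we use $\str x=\kappa\omega$. For $b=x^k$ we find $e_{k+1}=e_k+1+(-1)^k$, with $e_1=2-\omega$. Finally, let $\chi=x^r-\sigma x^{r-1}+\dots$. The vanishing matrix $(-1)^r\chi(x)^t-\chi(x)$ is a polynomial in $x$ of degree less than $r$. Hence its coefficient $e_r+2\sigma$ at $x^{r-1}$ is zero.
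\end{pf}

This sum rule is the first of the known relations between $\chi$ and the Casimir eigenvalues, see \cite{SaW}.

For $X=\sum b\otimes c\in\B\otimes\B$ and an operator $Z$ on $V\otimes V\otimes M$ we write
\[
X[Z]=\sum b\,Z\,c .
\]
We multiply in $\B\otimes\B$ using the opposite product in the second factor, so that $(XY)[Z]=X[Y[Z]]$. We also put $b_1=b\otimes1$, $b_2=1\otimes b$ and $\Delta b=b_1-b_2$. Thus $(\Delta b)[Z]=[b,Z]$.

\begin{proposition}\label{p:key}
Let $X=\sum b\otimes c\in\B\otimes\B$.
\begin{enumerate}
\item[(i)] If $X[K]=0$, then $X=0$.
\item[(ii)] If $X[\Omega]=0$ and $X[1]=0$, then $(x_1+x_2)X=0$.
\item[(iii)] If $X[\Omega]=0$ and all the first factors $b$ are skew, then $X=0$.
\end{enumerate}
\end{proposition}

\begin{pf}
(i) Write $K=\iota\pi$, where $\pi:V\otimes V\to\C$ is the form and $\iota:\C\to V\otimes V$ is its inverse. The maps $b\mapsto b\iota$ and $c\mapsto\pi c$ are injective. Let $X=\sum_{\nu=1}^s b^{(\nu)}\otimes c^{(\nu)}$ with linearly independent $b^{(\nu)}$. Then the $b^{(\nu)}\iota$ are linearly independent homomorphisms $M\to V\otimes V\otimes M$. By Schur's lemma they define an embedding of $M^{\oplus s}$. So $X[K]=0$ forces $\pi c^{(\nu)}=0$ for all $\nu$.

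(ii) Multiply $X[P]=X[K]$ by $y$ on the left. Using (\ref{cov}) and (\ref{NW}) we get
\[
(x_2X)[P]+X[1]-X[K]=-(x_1X)[K]-X[K].
\]
Multiplying $X[P]=X[K]$ by $x$ on the right gives $(x_2X)[P]=(x_2X)[K]$. Hence $\big((x_1+x_2)X\big)[K]=0$, and (i) applies.

(iii) Using the form, regard operators on $V\otimes V\otimes M$ as tensors of rank four with values in $\End M$. The tensor $X[K]$ has components $\sum b_{ki}c_{jl}$, and $X[P]$ is obtained from it by the graded permutation of $i$ and $j$. So $X[K]$ is fixed by the transposition $(ij)$ and changes sign under $(ki)$. Since $(ij)(ki)$ has order three, $X[K]=0$.
\end{pf}

\section{The graded $RLL$ relation and a quadratic identity}

The fundamental $R$-matrix is, up to normalization (see \cite{IKK}),
\[
R(u)=1-\frac Pu+\frac K{u-\kappa},\qquad R(u)R(-u)=1-u^{-2}.
\]
An \emph{$L$-operator in $M$} is a series $L(u)=u^d\big(1+(F+{\rm const})u^{-1}+\dots\big)$ of operators on $V\otimes M$ which satisfies
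\begin{equation}\label{RLL}
R(u-v)\,\bar L(u)L(v)=L(v)\bar L(u)\,R(u-v)
\end{equation}
after the denominators are cleared. Such an operator exists exactly when the action of $\g$ on $M$ extends to the Yangian. Two $L$-operators are \emph{equivalent} if they differ by a scalar series factor and a shift of $u$. Using a scalar factor we normalize
\[
L(u)=\sum_{r\ge0}t^{(r)}u^{-r}=1-\frac xu+\frac p{u^2}+\frac t{u^3}+\dots .
\]
For large $u$ we have $R(u-v)=1-\Omega u^{-1}+(\kappa K-v\Omega)u^{-2}+\dots$. The terms of order $u^{-1}$ in (\ref{RLL}) give $[y,L(v)]=0$, so all $t^{(r)}$ are covariant. The terms of order $u^{-2}$ give
\begin{equation}\label{second}
[\bar p,L(v)]=v\,[\Omega,L(v)]+L(v)Px-xPL(v)+[K,FL(v)] .
\end{equation}
Here we used $\Omega\bar x=xP-Kx^t$ and $\bar x\Omega=Px-x^tK$. In terms of coefficients, (\ref{second}) reads $[\bar p,t^{(r)}]=D_r$, where the first two right-hand sides are
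\begin{equation}\label{D12}
\begin{aligned}
D_1&=-(\Delta p)[P]+\big(\Delta(p+\kappa x-x^2)\big)[K],\\
D_2&=(p_1x_2-x_1p_2-\Delta t)[P]+\big(\Delta(t-\kappa p+xp)\big)[K].
\end{aligned}
\end{equation}
Introduce the element
\begin{equation}\label{W}
W=(\Delta p)^2+\Delta x\,\big(\Delta t+x_1p_2-p_1x_2\big)\ \in\ \B\otimes\B .
\end{equation}
For arbitrary $p,t\in\B$, the expressions (\ref{D12}) satisfy
\begin{equation}\label{DW}
[p,D_1]+[x,D_2]=-W[\Omega].
\end{equation}
Indeed, the coefficient of $[P]$ on the left is $-W$ at once. The coefficient of $[K]$ is $W$, because $\Delta(x^2)=(x_1+x_2)\Delta x$ and $\Delta(xp)-(x_1+x_2)\Delta p=x_1p_2-p_1x_2$.

\begin{proposition}\label{p:W}
For any $L$-operator in $M$, the series $L^t(u+\kappa)L(u)$ is scalar, and
\begin{equation}\label{pJ}
p=\tfrac12(x^2+J)+\tfrac14\alpha
\end{equation}
with a skew matrix $J\in\B$ and a number $\alpha$. Moreover
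\begin{equation}\label{W0}
W[\Omega]=0,\qquad (x_1+x_2)\,W=0 .
\end{equation}
\end{proposition}

\begin{pf}
The residue of (\ref{RLL}) at $u=v+\kappa$ gives
\[
K\,L^t(v+\kappa)L(v)=L(v)L^t(v+\kappa)\,K .
\]
This also holds for $\kappa=0$, since the terms with $P$ have no residue at $u=v$. By Proposition \ref{p:key}(i), both products are scalar. In the order $v^{-2}$ this says that $p+p^t+\kappa x-x^2$ is a scalar. With the formula for $(x^2)^t$ we obtain (\ref{pJ}).

Since $x$ is central in $\B$, the Jacobi identity gives
\[
[p,D_1]+[x,D_2]=[[\bar p,x],p]+[x,[\bar p,p]]=[\bar p,[x,p]]=0 .
\]
So $W[\Omega]=0$ by (\ref{DW}). Also $W[1]=0$, and Proposition \ref{p:key}(ii) applies.
\end{pf}

\section{The absence of evaluations of higher order}

\begin{proposition}\label{p:two}
Every $L$-operator in an irreducible representation of $osp(N|2m)$ is a scalar series times a polynomial in $u$ of degree at most two.
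\end{proposition}

\begin{pf}
We first show that it is enough to find $d\le2$ for which $t^{(d+1)}$ is a linear combination of $t^{(0)},\dots,t^{(d)}$. In that case there is a scalar series $\varphi(v)=1+\dots$ such that $\varphi(v)L(v)$ has no term $v^{-d-1}$. The relation (\ref{second}) is linear in $L(v)$, so it holds for $\varphi(v)L(v)$ with the same $\bar p$. It shows that if one coefficient of $\varphi L$ vanishes, then the next one commutes with $\Omega$. Such a coefficient commutes with the action of $\g$ on $V$, hence with $\End V$. Being covariant, it is a scalar. We remove it by changing the coefficient of $\varphi$ of the same order, which does not affect the lower orders. By induction all terms beyond $v^{-d}$ are removed.

Put $U_0={\rm span}(1,x)$ and $U={\rm span}(1,x,p)$. We have to show that $t\in U$ or $p\in U_0$. Write $b\circ c=b\otimes c+c\otimes b$. Then
\[
W=1\circ(p^2+xt)-x\circ(t+xp)-p\circ(p-x^2).
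\]
Multiplication by $x_1+x_2$ sends $b\circ c$ to $(xb)\circ c+b\circ(xc)$. So the second identity in (\ref{W0}) becomes
\begin{equation}\label{master}
1\circ(xp^2+x^2t)+x\circ(p^2-x^2p)-x^2\circ t-p\circ\big(xJ+\tfrac12\alpha x\big)=0 .
\end{equation}
We read this identity in the symmetric square of the vector spaces $\B/U$ and $\B/U_0$. In a symmetric square, $b\circ c=0$ implies $b=0$ or $c=0$.

In $\B/U$ the identity says $x^2\circ t=0$. If $x^2\notin U$, then $t\in U$ and we are done. So assume $x^2\in U$. In $\B/U_0$ the identity says
\begin{equation}\label{master0}
x^2\circ t+p\circ(xJ)=0 .
\end{equation}

Suppose first that $x^2\notin U_0$. Then $U=U_0\oplus\C x^2$. Transposition preserves $U_0$ and acts trivially on $U/U_0$. The matrix $J\in U$ is skew, so $J\in U_0$ and $xJ\in U$. Now (\ref{master0}) reads $x^2\circ(t+\frac12xJ)=0$, and therefore $t\in U$.

Suppose now that $x^2\in U_0$. Then $U_0$ is a subalgebra, and (\ref{master0}) reads $J\circ(xJ)=0$. Whichever factor vanishes in $\B/U_0$, we get $xJ\in U_0$. By (\ref{tr}) the matrix $xJ$ is symmetric, so it is a scalar. By the sum rule, $x^2-\kappa x$ is also a scalar, and hence commutes with $\bar J$. Conjugating (\ref{cov}) by $P$ we find $[\bar J,x]=[\Omega,\bar J]=(\Delta J)[\Omega]$. Thus
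\[
0=[\bar J,x^2-\kappa x]=\big((x_1+x_2-\kappa)\Delta J\big)[\Omega]=(F\otimes J-J\otimes F)[\Omega].
\]
By Proposition \ref{p:key}(iii), $J$ is a multiple of $F$. Therefore $p\in U_0$.
\end{pf}

\noindent{\bf Remark 1.} Irreducibility over $\g$ is essential here. A product of $k$ linear $L$-operators with generic shifts has degree $k$.

\section{The general $L$-operator}\label{sec:main}

\begin{theorem}
Let $M$ be a nontrivial irreducible representation of $osp(N|2m)$. Every $L$-operator in $M$ is equivalent to
\begin{equation}\label{L}
L(u)=u^2-ux+\tfrac12(x^2+J)+\tfrac14\alpha ,
\end{equation}
where $J$ is a covariant matrix such that, for some numbers $\alpha,\beta,\gamma$,
\begin{gather}
J^t=-J,\qquad xJ=\gamma,\qquad J^2=x^4+\alpha x^2+\beta, \label{c1}\\
J\,\Omega\,J=Q[\Omega], \label{c2}
\end{gather}
with
\[
Q=x_1^4-x_1^3x_2+x_1^2x_2^2-x_1x_2^3+x_2^4+\alpha(x_1^2-x_1x_2+x_2^2)+\beta .
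\]
Conversely, if (\ref{c1}) and (\ref{c2}) hold, then (\ref{L}) solves the $RLL$ relation.
\end{theorem}

\begin{pf}
By Proposition \ref{p:two} and a shift of $u$, we may take $L(u)=u^2-ux+p$. A linear operator is first multiplied by $u$. By (\ref{pJ}), $L$ has the form (\ref{L}) with a skew $J$. For any operator of this form,
\[
L^t(u+\kappa)=u^2+ux+\tfrac12(x^2-J)+\tfrac14\alpha ,
\]
and so
\begin{equation}\label{unit}
L^t(u+\kappa)L(u)=L(u)L^t(u+\kappa)=u^4+\tfrac12\alpha u^2+xJ\,u+\tfrac14\big((x^2+\tfrac12\alpha)^2-J^2\big).
\end{equation}
This is scalar exactly when (\ref{c1}) holds.

Now substitute (\ref{pJ}) and $t=0$ in (\ref{W}). The terms linear in $J$ add up to $\frac12\Delta x\,\Delta(xJ)=0$. The remaining terms give
\begin{equation}\label{WQ}
W=\tfrac14(\Delta J)^2+\tfrac14(x_1-x_2)^2(x_1^2+x_2^2+\alpha)=\tfrac12\,(Q-J\otimes J).
\end{equation}
So (\ref{c2}) is the condition $W[\Omega]=0$. The first assertion follows from Proposition \ref{p:W}.

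For the converse, let $\D(u,v)$ be the left-hand side of (\ref{RLL}) minus the right-hand side. The terms with $P$ have no pole at $u=v$. The terms with $K$ have no pole at $u=v+\kappa$, by (\ref{unit}). So $\D$ is a polynomial, of degree at most one in each variable. Its coefficients at $u$ and at $v$ are $-[\bar x+\Omega,L(v)]$ and $[x+\Omega,\bar L(u)]$, and both vanish by (\ref{cov}). Thus $\D$ is a constant operator.

The expansion which led to (\ref{second}) now shows that $[\bar p,-x]=D_1$ and $\D=[\bar p,p]-D_2$, with $t=0$. The Jacobi identity and (\ref{DW}) give
\[
[x,\D]=-[p,D_1]-[x,D_2]=W[\Omega]=0 .
\]
Next, put $w=u-v$. The unitarity of $R$ implies
\[
R(-w)\,\D(u,v)\,R(-w)=-(1-w^{-2})\,P\,\D(v,u)\,P .
\]
Since $\D$ is constant, the orders $w^0$ and $w^{-1}$ give
\begin{equation}\label{anti}
P\D P=-\D,\qquad \Omega\D+\D\Omega=0 .
\end{equation}
By the first relation, $\D$ commutes with $\bar x$ as well as with $x$. It is a $\g$-endomorphism, so it also commutes with
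\begin{equation}\label{tot}
x+y=x+\bar x+\Omega=\tfrac12(C_{V\otimes V\otimes M}-C_M)-1 .
\end{equation}
Hence $[\Omega,\D]=0$, and (\ref{anti}) yields $\Omega\D=\D\Omega=0$. From $P\D=K\D$ and $PK=K$ we get $P\D=\D$. In the same way $\D P=\D$. Therefore $\D=P\D P=-\D$, and $\D=0$.
\end{pf}

\noindent{\bf Remark 2.} The case $J=0$ is the Lie algebra resolution of \cite{IKK15,FIKK,KK18}. For $so$ and $sp$, the constraints on a general quadratic $L$-operator were derived in \cite{KK18}. The converse part of the Theorem is a compact form of such constraints for a module on which $C$ is scalar.

\subsection{The characteristic identity}

Write
\begin{equation}\label{abc}
x^6+\alpha x^4+\beta x^2-\gamma^2=(x^2-a^2)(x^2-b^2)(x^2-c^2),\qquad \gamma=abc .
\end{equation}
From here on $a,b,c$ denote numbers. They are defined up to permutations and an even number of sign changes.

\begin{proposition}\label{p:char}
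If $M$ carries an $L$-operator, then $\hat\chi$ divides (\ref{abc}). If in addition $\omega\ne6$, then either $\deg\hat\chi=2$, or $\hat\chi$ has degree four and two of its roots add up to zero.
\end{proposition}

\begin{pf}
The relation $x^2J^2=\gamma^2$ shows that $\chi$ divides (\ref{abc}). If $\gamma=0$, then already $x(x^4+\alpha x^2+\beta)=xJ^2=0$, so $x\chi$ divides (\ref{abc}). If $\gamma\neq0$, then $J=\gamma x^{-1}$ is a polynomial in $x$ of degree exactly $\deg\chi-1$. Since $J$ is skew, this degree is odd by (\ref{trk}), and $\hat\chi=\chi$.

If $\deg\hat\chi=6$, the roots add up to zero and the sum rule gives $\omega=6$. Finally, any four of the six numbers $\pm a,\pm b,\pm c$ contain an opposite pair.
\end{pf}

The case $\deg\hat\chi=2$ means that $F^2-\kappa F$ is a scalar. This is the condition for $u+F$ to be an $L$-operator \cite{FIKK}, \cite[Proposition 3]{IKK}.

\medskip
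\noindent{\bf Remark 3.} The exception $\omega=6$ does occur. Every representation of $so(6)\simeq s\ell(4)$ extends to the Yangian, and for a generic highest weight $x$ has six eigenvalues.

\subsection{The resolution in terms of the generators}

\begin{proposition}\label{p:res}
Let $a\ne0$ and $b+c=\kappa-1$, and put $\Pi_\pm=(x\pm a)(x-b)(x-c)$. Suppose that in $M$
\begin{equation}\label{quartic}
(x^2-a^2)(x-b)(x-c)=0,\qquad \Pi_+\Omega\,\Pi_-=\Pi_-\Omega\,\Pi_+=0 .
\end{equation}
Then (\ref{L}) is an $L$-operator, with $\alpha=-(a^2+b^2+c^2)$ and
\begin{equation}\label{Jcubic}
J=\frac1a\Big(x^3-(b+c)x^2+(bc-a^2)x+a^2(b+c)\Big).
\end{equation}
Conversely, if $\omega\neq4,6$ and $\deg\chi>2$, then every $L$-operator with $\gamma\neq0$ is obtained in this way.
\end{proposition}

\begin{pf}
Assume only the first identity in (\ref{quartic}), and define $\alpha,\beta,\gamma$ by (\ref{abc}). Then $xJ=\gamma$. By (\ref{trk}) and $2(b+c)=\omega-4$, the terms $x^3$ and $x^2$ cancel in $J+J^t$. This symmetric matrix is therefore a scalar. On the other hand, (\ref{tr}) and $xJ=\gamma$ give
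\begin{equation}\label{JJt}
(x+1)(J+J^t)=\str J .
\end{equation}
Since $x$ is not a scalar, $J+J^t=0$.

We claim that, modulo the quartic in each variable,
\begin{equation}\label{modq}
J^2=x^4+\alpha x^2+\beta,\qquad Q-J\otimes J=-\frac1{2a^2}\,(\Pi_+\otimes\Pi_-+\Pi_-\otimes\Pi_+).
\end{equation}
The remainders on division by the quartic have coefficients in $\C[a^{\pm1},b,c]$. So it is enough to compare values at the roots for generic $a,b,c$. The first identity then follows from (\ref{abc}). For the second, note that (\ref{c1}) always implies
\begin{equation}\label{kill}
(x_1+x_2)Q=x_1J_1^2+x_2J_2^2=\gamma(J_1+J_2)=(x_1+x_2)\,J\otimes J .
\end{equation}
Thus both sides vanish except at $(x_1,x_2)=\pm(a,-a)$. There both are equal to $2(a^2-b^2)(a^2-c^2)$.

By (\ref{modq}), the condition (\ref{c2}) says that $\Pi_+\Omega\Pi_-+\Pi_-\Omega\Pi_+=0$. Since $x\Pi_\pm=\pm a\Pi_\pm$ and $a\ne0$, this holds exactly when both terms vanish. The first assertion follows from the Theorem.

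For the converse, $\chi=\hat\chi$ is a quartic divisor of (\ref{abc}), by Proposition \ref{p:char} and its proof. Its roots add up to $\kappa-1\ne0$, so they do not consist of two opposite pairs. After renaming they are $a,-a,b,c$, with $abc=\gamma$. Then $J=\gamma x^{-1}$ coincides with (\ref{Jcubic}), and (\ref{c2}) gives the rest of (\ref{quartic}).
\end{pf}

The second condition in (\ref{quartic}) can often be checked by decomposing a tensor product.

\begin{proposition}\label{p:auto}
Let $E_\pm\in\B$ be orthogonal projectors with $xE_\pm=\pm aE_\pm$ and $\str E_\pm\ne0$, where $a=0$ is allowed. Let $M_\pm$ be their images. Suppose that the spaces of even homomorphisms $V\otimes M_\mp\to V\otimes M_\pm$ are one-dimensional. Then $E_\pm\Omega E_\mp=0$.
\end{proposition}

\begin{pf}
We have $KE_+KE_-K=(\str E_+)(\str E_-)K\neq0$. So $E_+KE_-$ spans the space of homomorphisms $V\otimes M_-\to V\otimes M_+$, and it is not annihilated by $K$ on the left. It remains to show that $KE_+\Omega E_-=0$. By (\ref{tr}),
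\begin{equation}\label{Et}
(x+1+a)E_+^t=\str E_+-E_+ .
\end{equation}
Multiplying by $E_-$ on the right we get $E_+^tE_-=(\str E_+)E_-$. Hence
\[
KE_+\Omega E_-=K(E_+^t-\str E_+)E_-=0 .
\]
The other case follows by $a\to-a$.
\end{pf}

\section{The $L$-operator in special cases}

Let $n=\lfloor N/2\rfloor$. For a highest weight $\lambda$ write $\lambda+\rho=\sum_{i=1}^n\ell_i\varepsilon_i+\sum_{j=1}^m\bar\ell_j\delta_j$, where $\pm\varepsilon_i$ and $\pm\delta_j$ are the nonzero even and odd weights of $V$. The value of $C$ is $\sum\ell_i^2-\sum\bar\ell_j^{\,2}$ plus a constant. By (\ref{x}), on a subquotient of $V\otimes M$ of highest weight
\begin{equation}\label{eig}
\lambda\pm\varepsilon_i,\quad\lambda\pm\delta_j,\quad\lambda\qquad\text{the value of $x$ is}\qquad \pm\ell_i,\quad\mp\bar\ell_j-1,\quad-\tfrac12 ,
\end{equation}
respectively.

\subsection{Finite-dimensional representations of $so(N)$ and $sp(2m)$}

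We denote the fundamental weights by $\varpi_i$, in the standard numbering. The algebras $so(3)$, $so(4)$, $so(6)$ are of type $A$, and all their representations extend to the Yangian.

\begin{proposition}\label{p:fd}
A finite-dimensional irreducible representation extends to the Yangian if and only if its highest weight is in the following list, where $r,s\geq0$ are integers:
\[
\begin{array}{lll}
sp(2m): & r\varpi_m,\quad r\varpi_m+\varpi_i & (1\le i<m);\\[1mm]
so(2n+1),\ n\ge2: & r\varpi_1,\quad r\varpi_1+\varpi_n; &\\[1mm]
so(2n),\ n\geq4: & r\varpi_i+s\varpi_j & (i,j\in\{1,n-1,n\}).
\end{array}
\]
\end{proposition}

\begin{pf}
The trivial representation extends, so let $\lambda\neq0$. The module $V\otimes M$ is multiplicity free. Its highest weights are the dominant weights $\lambda+\mu$, with $\mu$ a nonzero weight of $V$, and also $\lambda$ itself if $N$ is odd and $\lambda_n>0$.

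Divide the coordinates $\lambda_1\ge\lambda_2\ge\dots$ into $k$ blocks of equal numbers. For $so(2n)$ we may assume $\lambda_n\geq0$, by applying a reflection. A coordinate can be raised only at the beginning of a block, and lowered only at its end. We count the eigenvalues (\ref{eig}) and apply Proposition \ref{p:char}.

For $sp(2m)$ there are $2k$ eigenvalues if $\lambda_m>0$, and $2k-1$ otherwise. None is zero. So $k\le2$, and $k=1$ gives $r\varpi_m$. For $k=2$ an opposite pair requires $\bar\ell_i-1=\bar\ell_j+1$, where $i$ ends a block and $j$ begins one. This means $j=i+1$ and $\lambda_i=\lambda_{i+1}+1$, that is, $\lambda=r\varpi_m+\varpi_i$.

For $so(2n+1)$ there are $2k-1$, $2k$ or $2k+1$ eigenvalues, according as $\lambda_n=0$, $\lambda_n=\frac12$ or $\lambda_n\ge1$. None is zero, and an opposite pair arises only from a coordinate which can be both raised and lowered. For $k=1$ this leaves $\varpi_n$. For $k=2$ we need $\lambda_n\le\frac12$ and a first block of length one.

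For $so(2n)$ with $\lambda_n>0$ there are $2k$ eigenvalues, and an opposite pair arises exactly from a block of length one. This gives $r\varpi_n$, $r\varpi_1+s\varpi_n$, and $r\varpi_{n-1}+s\varpi_n$ with $r<s$. For $\lambda_n=0$ there are $2k-1$ eigenvalues, so $k=2$. If the first block has length $i$, the roots of $\hat\chi$ are $\ell_1,-\ell_i,\ell_{i+1},0$. An opposite pair requires $i=1$ or $i=n-1$. This gives $r\varpi_1$ and $r(\varpi_{n-1}+\varpi_n)$. Necessity is proved.

We turn to sufficiency. If $\deg\hat\chi=2$, the linear evaluation exists. Otherwise $\hat\chi=(x^2-a^2)(x-b)(x-c)$ with $b+c=\kappa-1$. The eigenvalues $\pm a$ belong to two irreducible components $M_\pm$. Their highest weights are $\lambda\pm\varepsilon_i$ in the orthogonal case, and $\lambda-\delta_i$, $\lambda+\delta_{i+1}$ in the symplectic case. The only common component of $V\otimes M_+$ and $V\otimes M_-$ is $M$. In the symplectic case this uses that $\lambda-\delta_i+\delta_{i+1}$ is not dominant. Also $|\str E_\pm|=\dim M_\pm/\dim M$. So $E_\pm\Omega E_\mp=0$ by Proposition \ref{p:auto}. If $a\neq0$, then $\Pi_\pm$ is a multiple of $E_\pm$, and Proposition \ref{p:res} applies.

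The case $a=0$ occurs only for $\lambda=r(\varpi_{n-1}+\varpi_n)$, where $b=r+n-1$ and $c=-r-1$. Put $J=bc\,(E_+-E_-)$. Then $xJ=0$ and $J^2=(x^2-b^2)(x^2-c^2)$. The components $M_\pm$ have equal dimensions, so $\str J=0$. As $x+1$ is invertible, (\ref{JJt}) shows that $J$ is skew. By (\ref{kill}), the element $Q-J\otimes J$ is supported at $x_1=x_2=0$, where it equals $2b^2c^2(E_+\otimes E_-+E_-\otimes E_+)$. So (\ref{c2}) holds.
\end{pf}

\noindent{\bf Remark 4.} The multiples of a single fundamental weight in this list go back to \cite{Dr}. Much of the remaining list can also be extracted from the character formulas for minimal affinizations \cite{Naoi}. The argument above gives the $L$-operator in each case. Its last step shows that for $\gamma=0$ the matrix $J$ need not be a polynomial in $x$.

\subsection{Induced representations of $osp(N|2m)$}

Let $N\ge2$ and $V=\C e_+\oplus V'\oplus\C e_-$, with even isotropic vectors $e_\pm$ orthogonal to $V'$. Let $h\in\g$ act by $\pm1$ on $e_\pm$ and by zero on $V'$. Take any irreducible module $M'$ of $\g'=osp(N-2|2m)$, with its matrix $x'$. Let $M(a)$ be the module induced from the stabilizer of the line $\C e_+$, where $h$ acts on $M'$ by $a-\kappa$. We call $a$ generic if it lies outside a countable set depending on $M'$.

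\begin{proposition}\label{p:ind}
If $(x'-b)(x'-c)=0$ with $b+c=\kappa-1$, then for every $a\ne0$ the irreducible quotient of $M(a)$ carries an $L$-operator, given by (\ref{L}) and (\ref{Jcubic}). If $\omega\neq6$ and $x'$ satisfies no quadratic identity, then for generic $a$ the module $M(a)$ is irreducible and carries no $L$-operator.
\end{proposition}

\begin{pf}
The Casimir element acts on $M(a)$ by $a^2-\kappa^2+C'_{M'}$. The top $h$-eigenspace of a nonzero proper submodule lies in $S^k(V')\otimes M'$ for some $k\geq1$. There $C'$ must have the eigenvalue $C'_{M'}+2ak-k^2$. The eigenvalues of $C'$ on these spaces form a countable set independent of $a$. So $M(a)$ is irreducible for generic $a$.

The module $V\otimes M(a)$ has a filtration whose quotients are $M(a+1)$, the module induced from $V'\otimes M'$, and $M(a-1)$. By (\ref{x}), the matrix $x$ acts on them by $a$, $x'$ and $-a$. If $M(a)$ carries an $L$-operator, with $a$ generic and $\omega\ne6$, then $\chi$ has degree at most four. It is $x^2-a^2$ times the minimal polynomial of $x'$. This proves the second assertion.

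For the first, the filtration gives the quartic identity in (\ref{quartic}). Let $a$ be generic, so that $M_\pm\simeq M(a\pm1)$. The eigenvalues of the operator (\ref{tot}) on $V\otimes M_\pm$ are among $1\pm2a$, $b\pm a$, $c\pm a$ and $-1$. Only $-1$ is common to both, and its eigenspace in each is $M(a)$. So the spaces of homomorphisms in Proposition \ref{p:auto} are one-dimensional.

If $\str E_+$ were zero, (\ref{Et}) would give $E_+^t=-E_+/(2a+1)$. This is impossible for generic $a$, because transposition is an involution. The same holds for $E_-$. Thus all of (\ref{quartic}) holds in $M(a)$ for generic $a$. The matrix elements are polynomials in $a$, so it holds for all $a$, and passes to the irreducible quotient. If that quotient is trivial, a scalar $L$ is a solution. Otherwise Proposition \ref{p:res} applies.
\end{pf}

One may take for $M'$ an irreducible super-oscillator module of \cite{IKK}. This gives a continuous family of quadratic $L$-operators with $\gamma\neq0$ whenever $bc\neq0$.

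For $\g=so(d+2)$ and finite-dimensional $M'$, the module $M(a)$ describes a conformal primary field of spin $M'$. Let $d\ge3$, $d\neq4$, and let the scaling dimension be generic. By Proposition \ref{p:ind} and the count of eigenvalues above, an $L$-operator exists exactly for the scalar, the spinor and, for even $d$, the chiral spins $(\frac r2,\dots,\frac r2,\pm\frac r2)$. The scalar case and the case $d=4$ were studied in \cite{CDI}.

\section{The Gamma-function $R$-operator for all linear evaluations}

Let $M_1,M_2$ be modules with linear evaluations, and put $A_i=F^{(i)}-\kappa/2$. The squares $A_i^2$ are scalars. We look for an operator $\R(w)$ on $M_1\otimes M_2$ such that, on $V\otimes M_1\otimes M_2$,
\begin{equation}\label{RLL2}
\R(w)\,(v+w+A_1)(v+A_2)=(v+A_2)(v+w+A_1)\,\R(w).
\end{equation}
For super-oscillators this is the relation solved in \cite{IKK}, with the permutation removed.

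We use two standard facts. First, for every even polynomial $f$ there is a central element $C[f]\in U(\g)$ whose value at the highest weight $\lambda$ is $\sum_if(\ell_i)-\sum_jf(\bar\ell_j)$, see \cite[Chapter 2]{CW}. Second, an element of $U(\g)$ which vanishes in all finite-dimensional irreducible modules is zero \cite{LM}. Hence so is one which vanishes in all generic Verma modules.

Stirling's formula gives an expansion
\[
\phi(\ell)=\log\frac{\Gamma\big(\frac{w+1}2\big)^2}{\Gamma\big(\frac{w+1+\ell}2\big)\Gamma\big(\frac{w+1-\ell}2\big)}=\sum_{r\ge1}\phi_r(\ell)\,w^{-r}
\]
with even polynomials $\phi_r$. Let $\R(w)$ be the action of the central series $Z=\exp\sum_rC[\phi_r]\,w^{-r}$ on $M_1\otimes M_2$. In terms of the total weight, and up to a scalar factor,
\begin{equation}\label{Gamma}
\R(w)=\frac{\prod_{j=1}^m\Gamma\big(\frac12(w+1+\bar\ell_j)\big)\,\Gamma\big(\frac12(w+1-\bar\ell_j)\big)}
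{\prod_{i=1}^n\Gamma\big(\frac12(w+1+\ell_i)\big)\,\Gamma\big(\frac12(w+1-\ell_i)\big)}\;.
\end{equation}

\begin{proposition}\label{p:R}
The series $\R(w)$ solves (\ref{RLL2}). For any three highest weight modules with linear evaluations it satisfies the Yang--Baxter equation.
\end{proposition}

\begin{pf}
For every module $M$, irreducible or not, we have
\[
C[f]_{V\otimes M}=C[f]_M+f(x+1)-f(x).
\]
Indeed, this is an identity in $\End V\otimes U(\g)$, and in a generic Verma module it follows from (\ref{eig}). Take $M=M_1\otimes M_2$, so that $x=-A_1-A_2$. Then
\[
Z_{V\otimes M}=\R(w)\,\theta(x),\qquad \theta(x)=e^{\phi(x+1)-\phi(x)} .
\]
The operator $Z_{V\otimes M}$ commutes with $A_1$ and $A_2$, since these are $\g$-invariant. So (\ref{RLL2}) is equivalent to
\begin{equation}\label{theta}
(v+w+A_1)(v+A_2)\,\theta(x)=\theta(x)\,(v+A_2)(v+w+A_1).
\end{equation}
The functional equation of the Gamma-function gives
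\[
\frac{\theta(x)}{\theta(-x)}=e^{\phi(x+1)-\phi(x-1)}=\frac{w-x}{w+x}\,.
\]
Thus $\theta(x)$ is $w-x$ times a series even in $x$. As $x^2$ commutes with $A_1$ and $A_2$, we may replace $\theta(x)$ in (\ref{theta}) by $w+A_1+A_2$. The term $w$ contributes $w[A_1,A_2]$ to the difference of the two sides. The term $A_1+A_2$ contributes $-w[A_1,A_2]$, because $A_1A_2(A_1+A_2)=(A_1+A_2)A_2A_1$. This proves (\ref{RLL2}).

For the second assertion take distinct numbers $z_1,z_2,z_3$ and a formal parameter $\hbar$. Put $\R_{ij}=\R((z_i-z_j)/\hbar)$ and $L_i=u+z_i+\hbar A_i$. The difference
\[
X=\R_{12}\R_{13}\R_{23}-\R_{23}\R_{13}\R_{12}
\]
satisfies $XL_1L_2L_3=L_3L_2L_1X$. It annihilates the product of the highest vectors, on which each $\R_{ij}$ is a scalar. Suppose $X\ne0$. Its lowest nonzero coefficient in $\hbar$ commutes with $\sum_iA_i/(u+z_i)$, and hence with the action of $\g$ on each factor separately. The product of the highest vectors is cyclic for these actions. So that coefficient is zero, a contradiction.
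\end{pf}

\noindent{\bf Remark 5.} For $sp(2)\simeq s\ell(2)$, the reflection formula turns (\ref{Gamma}) into the ratio of two Gamma-functions of \cite{FTT}, times a periodic factor. For finite-dimensional representations of $so(N)$ and $sp(2m)$, the eigenvalues of such $R$-matrices are known from the tensor product graph method \cite{Mac}. We do not obtain a closed form of the $R$-operator for the quadratic evaluations.

\end{document}
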